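\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Orthogonal martingales]{A short proof of the sharp $L^p$ estimate for orthogonal martingales under differential subordination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp $L^p$ inequality of Ba\~nuelos and Wang for orthogonal differentially subordinate martingales $X$, $Y$. For $p\le 2$, Jensen's inequality shows that the complex number $\|X\|_p+i\|Y\|_p$ has argument at most $\pi/(2p)$. The case $p>2$ follows by constructing an adjoint pair of martingales.
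\end{abstract}

\maketitle

\section{Introduction}

The exact norms of several singular integrals can be read off from sharp martingale inequalities. The usual route to such an inequality is Burkholder's method \cite{Bu,Os}: one guesses the constant, writes down a special function, and verifies a pointwise majorization and a concavity condition. The method has a dual variant, going back to Nazarov and Treil \cite{NT}, in which the special function is evaluated along the dominating martingale and a test martingale. This note shows that, for orthogonal martingales, most of the verification in either method can be avoided.

Fix a filtered probability space satisfying the usual conditions. Local martingales are real-valued and c\`adl\`ag unless stated otherwise. The bracket $[X,Y]$ includes the term $X_0Y_0$, and $[X]=[X,X]$. We call $X$ and $Y$ \emph{orthogonal} if $[X,Y]$ is constant in time. We call $Y$ \emph{differentially subordinate} to $X$ if $[X]-[Y]$ is nonnegative and nondecreasing. Put $p'=p/(p-1)$, $p^*=\max\{p,p'\}$, $X^*=\sup_t|X_t|$ and
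\[
\|X\|_p=\sup\{\|X_\tau\|_p:\ \tau\text{ a bounded stopping time}\}.
\]
For a martingale this equals $\sup_t\|X_t\|_p$; see Remark \ref{norm} for local martingales. The following theorem is due to Ba\~nuelos and Wang \cite{BW,BW2}.

\begin{theorem}\label{main}
Let $X$, $Y$ be orthogonal local martingales, with $Y$ differentially subordinate to $X$. Then
\begin{equation}\label{mainin}
\|Y\|_p\le\cot\Big(\frac{\pi}{2p^*}\Big)\|X\|_p,\qquad 1<p<\infty,
\end{equation}
and for every $p$ the constant is optimal.
\end{theorem}

The original, direct proof uses two functions coming from the work of Pichorides \cite{Pi}. For $p\le2$ the function is a multiple of $\Re(|x|+iy)^p$, and for $p>2$ it is glued from two different expressions. For each of them one proves a trigonometric majorization, checks differential inequalities, and mollifies before applying It\^o's formula. Ba\~nuelos and Os\k{e}kowski \cite{BO} recently found a dual proof. It treats $p$ and $p'$ together, at the price of an implicitly defined function with a long verification. For $p=2^k$ and equal quadratic variations there is also an elementary proof based on Cotlar's identity \cite{Ba}.

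Our argument for $1<p\le2$ is the chain
\begin{equation}\label{chain}
0\le\E\Re\big(|X_\infty|+iY_\infty\big)^p\le\Re\big(\|X\|_p+i\|Y\|_p\big)^p.
\end{equation}
The first inequality comes from It\^o's formula and the second from Jensen's inequality. Together they say that $\|X\|_p+i\|Y\|_p$ has argument at most $\pi/(2p)$, which is \eqref{mainin}. We then show that the best constants for $p$ and $p'$ coincide. Thus the trigonometric majorizations, the second special function and the mollification all disappear, and the constant need not be known in advance.

Several ideas are borrowed. The use of $\Re w^p$ goes back to Calder\'on \cite{Ca} and Pichorides \cite{Pi} (see also Grafakos \cite{Gr}), and the first inequality in \eqref{chain} is the one used in \cite{BW}. The second is modeled on the standard proof of Hanner's inequality by Jensen's inequality (see, e.g., \cite{JT}). Passing from $p$ to $p'$ by duality is M.~Riesz's device for the conjugate function. The extremal example, a sector, is also classical \cite{Pi}. The contribution here is the use of Jensen's inequality in \eqref{chain}, together with a construction that makes Riesz's duality available for an arbitrary pair $(X,Y)$.

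Section 2 contains the duality argument and Section 3 completes the proof of Theorem \ref{main}. Section 4, which is not needed for that proof, recovers the two other results of \cite{BO}: a martingale-free proof of the bound for Riesz transforms, and the existence of a dual Bellman function.

\section{On the approach}

Call $(X,Y)$ \emph{admissible} if it satisfies the assumptions of Theorem \ref{main}. Let $C_p\le\infty$ be the least constant such that $\|Y\|_p\le C_p\|X\|_p$ for all admissible pairs, on all filtered spaces, with $\|X\|_p<\infty$. We write $X^c$ for the continuous martingale part of $X$, with $X^c_0=0$. Differentials of brackets are measures on $(0,\infty)$.

We first recall the structure of admissible pairs (cf.\ \cite{BW2}). The jumps satisfy $\Delta X\Delta Y=0$ and $|\Delta Y|\le|\Delta X|$, so $Y$ is continuous. Taking the initial values and the continuous parts of the brackets, we get
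\begin{equation}\label{structure}
|Y_0|\le|X_0|,\qquad d[X^c,Y]=0,\qquad d[Y]=r\,d[X^c],
\end{equation}
where $r$ is a predictable process with values in $[0,1]$.

To bound $C_p$ from above, it suffices to consider pairs with
\begin{equation}\label{reduction}
X^*,\,Y^*\in L^p.
\end{equation}
Indeed, if $\|X\|_p<\infty$, then $X$ is a uniformly integrable martingale, and $X^*\in L^p$ by Doob's inequality. Stop both processes when $|Y-Y_0|$ reaches $n$. The stopped pair is admissible and satisfies \eqref{reduction}, and Fatou's lemma lets us send $n\to\infty$. Under \eqref{reduction}, both processes converge almost surely and in $L^p$, and $\|X\|_p=\|X_\infty\|_p$, $\|Y\|_p=\|Y_\infty\|_p$.

\begin{proposition}\label{duality}
We have $C_p=C_{p'}$ for $1<p<\infty$.
\end{proposition}

\begin{proof}
By symmetry it is enough to prove $C_p\le C_{p'}$, and we may assume $C_{p'}<\infty$. Let $(X,Y)$ be an admissible pair satisfying \eqref{reduction}, and let $Z$ be any martingale bounded in $L^{p'}$.

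\smallskip
\emph{Step 1. The adjoint pair.} Project $Z^c$ onto the orthogonal continuous local martingales $X^c$ and $Y$. This is the Kunita--Watanabe decomposition \cite{KW}:
\[
dZ^c=a\,dX^c+b\,dY+dN,\qquad [N,X^c]=[N,Y]=0,
\]
with $a$, $b$ predictable and $N$ a continuous local martingale. Define a continuous local martingale $W$ by
\[
W_0=Z_0Y_0/X_0,\qquad dW=br\,dX^c-a\,dY,
\]
where $0/0=0$. By \eqref{structure}, we have $|W_0|\le|Z_0|$, $X_0W_0=Y_0Z_0$ and
\begin{align*}
d[W]&=(b^2r^2+a^2r)\,d[X^c]\le(b^2r+a^2)\,d[X^c]\le d[Z],\\
d[Z,W]&=abr\,d[X^c]-ab\,d[Y]=0,\\
d[X,W]&=br\,d[X^c]=b\,d[Y]=d[Y,Z].
\end{align*}
(The first line also shows that the integrals defining $W$ exist.) Hence $(Z,W)$ is admissible and $[X,W]=[Y,Z]$.

\smallskip
\emph{Step 2. H\"older's inequality.} By Step 1, $\|W\|_{p'}\le C_{p'}\|Z\|_{p'}$, and $YZ-XW$ is a local martingale starting from $0$. It is dominated by $Y^*Z^*+X^*W^*$, which is integrable by the inequalities of Doob and H\"older. Therefore
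\[
\E Y_\infty Z_\infty=\E X_\infty W_\infty\le C_{p'}\|X\|_p\|Z\|_{p'}.
\]
Since $Z$ is arbitrary, $\|Y\|_p\le C_{p'}\|X\|_p$.
\end{proof}

When $Y$ is the transform of a Brownian martingale $X$ by an antisymmetric matrix, as in the applications in \cite{BW}, the adjoint is the transform by the transposed matrix. Step 1 is a version of this that needs no matrix and no special filtration. The integral $\int a\,dX^c$ plays a role similar to that of the compensator in \cite[Section 2]{BO}.

\begin{remark}\label{norm}
For strict local martingales, the stopping times in the definition of $\|X\|_p$ cannot be replaced by deterministic times. Let $\beta$ be a Brownian motion in $\R^3$ started at a unit vector, and let $\beta'$ be an independent real Brownian motion. Then $X=|\beta|^{-1}$ and $Y=\int|\beta|^{-2}d\beta'$ form an admissible pair with $\sup_t\E X_t^2<\infty$, while $\E Y_t^2=\int_0^t\E|\beta_s|^{-4}ds=\infty$ for $t>0$. The norm in \cite{BO} should be read as above; the proof there uses $\|X_\tau\|_p\le\|X\|_p$.
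\end{remark}

\section{Proof of \eqref{mainin}}

By Proposition \ref{duality}, it remains to show that for $1<p\le2$,
\[
C_p=\tan\frac{\pi}{2p}\quad\Big(=\cot\frac{\pi}{2p'}\Big).
\]
Fix such a $p$. Powers of complex numbers are principal values. Since $|p-1|\le1$ and $|p-2|\le1$,
\begin{equation}\label{signs}
\Re w^{p-1}>0\quad\text{and}\quad\Re w^{p-2}>0\qquad\text{whenever }\Re w>0.
\end{equation}

\begin{lemma}\label{jensen}
If $S>0$ and $T$ are real functions in $L^p(\mu)$, then
\[
\int\Re(S+iT)^p\,d\mu\le\Re\big(\|S\|_p+i\|T\|_p\big)^p.
\]
\end{lemma}

\begin{proof}
Let $\varphi(t)=\Re(1+it^{1/p})^p$ for $t\ge0$. For $t>0$ we have
\[
\varphi'(t)=-\Im(t^{-1/p}+i)^{p-1},\qquad
\varphi''(t)=\frac{p-1}{p}\,t^{-1-1/p}\,\Im(t^{-1/p}+i)^{p-2}.
\]
The last power has argument in $(-\pi/2,0]$, so $\varphi$ is concave. Now $\Re(S+iT)^p=S^p\varphi(|T|^p/S^p)$. By Jensen's inequality for the probability measure $S^p\,d\mu/\|S\|_p^p$, the integral of this function is at most $\|S\|_p^p\,\varphi(\|T\|_p^p/\|S\|_p^p)$, as claimed.
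\end{proof}

\begin{proof}[The upper bound]
Let $(X,Y)$ be an admissible pair satisfying \eqref{reduction}. Fix $\e>0$ and put
\[
S=|X|+\e,\qquad w=S+iY.
\]
The Meyer--Tanaka formula \cite[Chapter IV, Section 7]{Pr} states that $dS=\sgn(X_-)\,dX+dA$, where $A$ is adapted and nondecreasing and $\sgn0=-1$. By \eqref{structure}, the complex bilinear bracket of $w^c$ is therefore given by $d[w^c,w^c]=(1-r)\,d[X^c]$. The process $w$ stays in the half-plane $\{\Re w\ge\e\}$, where $w^p$ is holomorphic. It\^o's formula gives
\begin{align*}
d(w^p)={}&p\,w_-^{p-1}\big(\sgn(X_-)\,dX+i\,dY\big)\\
&+p\,w_-^{p-1}\,dA+\tfrac12p(p-1)\,w_-^{p-2}(1-r)\,d[X^c]+dJ.
\end{align*}
Here, as $Y$ is continuous, $J$ is the sum of the jumps
\[
w^p-w_-^p-p\,w_-^{p-1}\Delta S=p(p-1)(\Delta S)^2\int_0^1(1-u)(w_-+u\Delta S)^{p-2}\,du.
\]
The first term in It\^o's formula is a local martingale differential. The other three have nonnegative real parts, by \eqref{signs}. Since $\sup_t|w_t|\in L^p$, localization and dominated convergence give $\E\Re w_\infty^p\ge\E\Re w_0^p$. Moreover, $\Re w_0^p\ge0$, because $|\arg w_0|\le\pi/4$. Lemma \ref{jensen} now yields
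\[
0\le\E\Re w_\infty^p\le\Re\big(\|S_\infty\|_p+i\|Y\|_p\big)^p.
\]
Let $\theta\in[0,\pi/2)$ be the argument of $\|S_\infty\|_p+i\|Y\|_p$. We have shown that $\cos p\theta\ge0$. As $p\theta<\pi$, this means that $\theta\le\pi/(2p)$. Thus
\[
\|Y\|_p\le\tan\frac{\pi}{2p}\,\big(\|X\|_p+\e\big),
\]
and we let $\e\to0$.
\end{proof}

\begin{proof}[The lower bound]
Fix $0<\gamma<\pi/(2p)$. Let $w=X+iY$ be a planar Brownian motion started at $1$ and stopped on leaving the sector $\{|\arg w|<\gamma\}$. The pair $(X,Y)$ is admissible. The local martingale $\Re w^p$ satisfies $\Re w^p\ge|w|^p\cos p\gamma\ge0$, so it is a supermartingale, and $\E|w_\tau|^p\le1/\cos p\gamma$ for every bounded stopping time $\tau$. Hence $X$ and $Y$ are martingales bounded in $L^p$, with $\|X\|_p\ge1$. The exit time is almost surely finite, so $|Y_\infty|=X_\infty\tan\gamma$. It follows that $C_p\ge\tan\gamma$, and we let $\gamma\to\pi/(2p)$.
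\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The Hilbert and Riesz transforms}

For real $f\in C_0^\infty(\R^d)$ and $1\le j\le d$, let
\[
R_jf(x)=c_d\ \mathrm{p.v.}\!\int_{\R^d}\frac{y_j}{|y|^{d+1}}f(x-y)\,dy,\qquad c_d=\pi^{-(d+1)/2}\,\Gamma\big(\tfrac{d+1}2\big).
\]
When $d=1$ this is the Hilbert transform $H$. The next result is due to Pichorides \cite{Pi} for $d=1$ and to Iwaniec and Martin \cite{IM} in general. We follow \cite{Gr} and \cite{IM}, with Lemma \ref{jensen} in place of the trigonometric inequality. No martingales are involved.

\begin{theorem}
For $1<p<\infty$ we have $\|R_jf\|_p\le\cot\big(\frac{\pi}{2p^*}\big)\|f\|_p$.
\end{theorem}

\begin{proof}
First let $d=1$, $1<p\le2$ and $f\ne0$. For $\e>0$, the function $\Re(|x|+\e+iy)^p$ is harmonic off the axis $x=0$. Near that axis it is, by \eqref{signs}, the maximum of the two harmonic functions $\Re(\e\pm x+iy)^p$. Letting $\e\to0$, we see that $F(x,y)=\Re(|x|+iy)^p$ is subharmonic.

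The holomorphic extension $u+iv$ of $f+iHf$ to the upper half-plane is continuous up to the boundary and is $O(1/|\zeta|)$ as $\zeta\to\infty$. So $F(u,v)$ is subharmonic and is $O(|\zeta|^{-p})$. Comparison with its Poisson integral gives
\[
\int_\R\frac{t^2}{x^2+t^2}\,F(f,Hf)\,dx\ge\pi t\,F(u(it),v(it))=O(t^{1-p}).
\]
Letting $t\to\infty$, we get $\int_\R F(f,Hf)\,dx\ge0$. Apply Lemma \ref{jensen} with $S=|f|+\e e^{-x^2}$ and $T=Hf$, and let $\e\to0$. This gives $\Re(\|f\|_p+i\|Hf\|_p)^p\ge0$, which is the claim. The case $p>2$ follows because the adjoint of $H$ is $-H$.

For $d\ge2$, polar coordinates give
\[
R_jf=\frac{\pi c_d}{2}\int_{\mathbb S^{d-1}}\theta_j\,H_\theta f\,d\theta,
\]
where $H_\theta$ is the Hilbert transform along lines of direction $\theta$. Since $\frac{\pi c_d}2\int_{\mathbb S^{d-1}}|\theta_j|\,d\theta=1$, Minkowski's inequality finishes the proof.
\end{proof}

Finally, the concavity of $\varphi$ also yields a function with all the properties that the dual method of \cite{BO} requires. It is obtained by a partial Legendre transform. This is the classical way to pass from Laplace's equation to the equation $\det D^2B=1$ (cf.\ \cite{Jo}); Legendre duality between Bellman functions appears in \cite{INV}. Exchanging the variables covers $p>2$.

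\begin{proposition}
Let $1<p\le2$ and $C=\tan\frac\pi{2p}$. There is a convex $C^1$ function $B$ on $\R^2$ such that
\[
|xz|\le B(x,z)\le\frac{C^p|x|^p}{p}+\frac{|z|^{p'}}{p'}.
\]
Off the curves $x=0$ and $|z|=(C|x|)^{p-1}$, it is smooth and satisfies $\det D^2B\ge1$.
\end{proposition}

\begin{proof}
We have $\varphi(C^p)=0$ and $\kappa:=-\varphi'(C^p)>0$, so concavity gives $\varphi(t)\le\kappa(C^p-t)$, with tangency at $t=C^p$. (This is the pointwise inequality of Pichorides.) Consequently,
\[
G(x,y)=\begin{cases}\Re(|x|+iy)^p/(p\kappa)&\text{if }|y|\le C|x|,\\ (C^p|x|^p-|y|^p)/p&\text{if }|y|>C|x|\end{cases}
\]
is of class $C^1$ and is everywhere at most $(C^p|x|^p-|y|^p)/p$. Off the lines $x=0$ and $|y|=C|x|$ we have $G_{xx}\ge-G_{yy}>0$. In the first region this follows from harmonicity and \eqref{signs}, and in the second from $C\ge1$ and $p\le2$. So $G$ is convex in $x$ and strictly concave in $y$. Set
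\[
B(x,z)=\max_{y\in\R}\big(yz+G(x,y)\big).
\]
This is a maximum of convex functions of $(x,z)$, so it is convex. The upper bound follows from Young's inequality. The lower bound follows by taking $y=\pm x$, where $G\ge0$.

The maximum is attained at the unique solution $y=y(x,z)$ of $z=-G_y(x,y)$, which depends continuously on $(x,z)$. Hence $B$ is of class $C^1$, with $\nabla B=(G_x(x,y),y)$. The excluded curves correspond to the excluded lines. Off them, implicit differentiation gives
\[
B_{xx}=G_{xx}-\frac{G_{xy}^2}{G_{yy}},\qquad B_{xz}=-\frac{G_{xy}}{G_{yy}},\qquad B_{zz}=-\frac1{G_{yy}}.
\]
Therefore $\det D^2B=-G_{xx}/G_{yy}\ge1$.
\end{proof}

\end{document}
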